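\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wip}[2]{\langle\!\langle #1,#2\rangle\!\rangle_{\mathcal{W}_2}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Multiple-output composite quantile regression\\ attains the parametric rate}
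\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple-output composite quantile regression estimator of Yang and Wang fits a linear model with $d$ responses and $p$ covariates by minimizing an optimal transport functional of the residuals. The known bounds on its squared error decay no faster than $n^{-1/2}+n^{-2/d}$. We prove the optimal rate $p/n$, in every dimension $d$ and with no moment condition on the noise, whenever the noise density is bounded below on some ball. With as many reference points as observations, we obtain the same rate up to logarithmic factors for every noise distribution of finite variance, including discrete and singular ones. If the noise has finite Fisher information, the estimator is asymptotically normal, and each eigenvalue of its limiting covariance is at most the corresponding eigenvalue for least squares.
\end{abstract}

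\section{Introduction}
Methods based on quantiles and ranks protect a regression estimator against heavy-tailed noise at little cost in efficiency. Optimal transport has made such methods available for vector-valued responses. However, empirical transport costs converge slowly in high dimension, and it is natural to ask whether an estimator built from them must converge slowly too.

We study this question in the linear model
\begin{equation}\label{eq:model}
Y=b^*X+\eps,
\end{equation}
where $b^*\in\R^{d\times p}$, the covariate $X\in\R^p$ has mean zero and covariance $\Sigma\succ0$, and the noise $\eps\in\R^d$ is independent of $X$. We observe i.i.d.\ copies $(X_i,Y_i)$, $i\le n$, and independently draw $m\ge n$ i.i.d.\ reference points $U_1,\dots,U_m$ from $Q:=\mathcal N(0,I_d)$. Extending the composite quantile regression of \citet{zou}, \citet{yw} defined the multiple-output composite quantile regression (MCQR) estimator
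\begin{equation}\label{eq:mcqr}
\hat b\in\argmin_{b\in\R^{d\times p}}\mathcal L_{n,m}(b),\qquad \mathcal L_{n,m}(b):=\wip{P_n^{Y-bX}}{P_m^U}.
\end{equation}
Here $P_n^{Y-bX}$ and $P_m^U$ are the empirical distributions of the residuals and the reference points. The Wasserstein product $\wip{P}{P'}$ is the largest value of $\E\ip{Z}{Z'}$ over couplings of $Z\sim P$ and $Z'\sim P'$.

Yang and Wang proved two bounds for elliptical covariates, in the norm $\|b\|_\Sigma:=\|b\Sigma^{1/2}\|_\F$. Up to logarithmic factors, and with probability $1-O(1/\log n)$, their Theorems 5 and 8 give respectively
\begin{equation}\label{eq:old}
\|\hat b-b^*\|_\Sigma^2\lesssim n^{-\frac14}+n^{-\frac1{d\vee p}}+n^{\frac{2-\ell}{2\ell}}
\qquad\text{and}\qquad
\|\hat b-b^*\|_\Sigma^2\lesssim (p/n)^{1/2}+n^{-2/d}.
\end{equation}
The first requires $\ell>2$ moments. The second requires sub-Weibull tails and a Gaussian lower bound on the noise density outside the unit ball. Neither yields root-$n$ consistency, even for $d=1$, and they conjectured that this gap in low dimension comes from the proof.

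We show that the estimator is root-$n$ consistent in every dimension. Our main result, Theorem~\ref{thm:main}, replaces the second bound in \eqref{eq:old} by the optimal rate $p/n$, with no logarithmic factor. It needs neither ellipticity nor any moment of the noise, and it needs a lower bound on the density on just one ball. For $m=n$, Theorem~\ref{thm:var} replaces the first bound by $p/n$ up to logarithmic factors, assuming nothing about the noise beyond a finite variance. Finally, Theorem~\ref{thm:clt} gives the limiting distribution of $\hat b$ and a multivariate form of the efficiency bound of \citet{cs}.

The term $n^{-2/d}$ arises when the empirical loss is compared with the population loss. We avoid that comparison. Section~\ref{sec:loss} reduces the problem to a lower bound on the increase of the empirical loss when the noise vectors are displaced with random signs. Section~\ref{sec:theory} states the theorems, sketches the proofs of the two error bounds, and says what remains open. Complete proofs are in the appendices.

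\subsection{Related works}
The loss in \eqref{eq:mcqr} is a version of the rank dispersion of \citet{jaeckel}, built from the transport ranks of \citet{cghh}. Tests and one-step estimators based on such ranks were analyzed by \citet{hll,hhh} and \citet{dbs}, and our limit theorem uses the same tools of projection and contiguity. \citet{dbs} proved Chernoff--Savage bounds for tests with a Gaussian reference, within the elliptical and independent component families.

The closest work is that of \citet{ding}. They prove root-$n$ asymptotic normality, in fixed dimension, for an estimator that refines a pilot using estimated transport ranks with a uniform reference on the ball. They also bound its efficiency relative to least squares below by $84\%$, and give finite-sample rates for a neural network version. Their limit theorem assumes stability of the estimated ranks and convergence of the curvature of the empirical loss, which they verify for entropically regularized ranks. The loss \eqref{eq:mcqr} is unregularized and piecewise linear. Proving that it is nevertheless curved at scale $n^{-1/2}$ is our main task.

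The proof of Theorem~\ref{thm:var} draws on the random assignment problem. \citet{xu} showed that the cells of a leave-one-out dual potential have Dirichlet masses, and \citet{mordant} used an exact change of variables for a dual potential selected by shortest paths. Lemma~\ref{le:exp} extends the Dirichlet law to an exponential inequality by a change of variables of that type. It is also related to the interpretation of the volume under an ROC surface as a sorting probability \citep{scurfield}.

\subsection{Notation}
We put $[n]:=\{1,\dots,n\}$, $a_+:=\max(a,0)$, $S:=\Sigma^{-1/2}X$ and $S_i:=\Sigma^{-1/2}X_i$. The Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_{\rm op}$, and $B(z,r)$ is a closed ball. The total mass of a measure $\nu$ is $|\nu|$, and $d_{\rm BL}$ is the bounded Lipschitz metric for weak convergence. Positive constants $c,C$ may change between occurrences. A bound on $\|\hat b-b^*\|_\Sigma$ means that minimizers in \eqref{eq:mcqr} exist and that all of them satisfy it.

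\section{The MCQR loss and its curvature}\label{sec:loss}
\subsection{The empirical loss revisited}
Let $\pi$ range over the nonnegative $n\times m$ matrices with row sums $1/n$ and column sums $1/m$. Let $\mathcal R$ be the set of the resulting arrays $R=(R_i)_{i\in[n]}$, where $R_i=n\sum_j\pi_{ij}U_j$. Then $\mathcal L_{n,m}(b)=h((Y_i-bX_i)_{i\in[n]})$ for the convex function
\[
h(z):=\max_{R\in\mathcal R}\frac1n\sum_{i=1}^n\ip{R_i}{z_i},\qquad z\in(\R^d)^n.
\]
Let $\pi(z)$ be the first optimal vertex in a fixed ordering, and call the corresponding array $R(z)$ the \emph{ranks} of $z$. When $m=n$ the ranks are a permutation of the reference points. By the definition of $h$ and Jensen's inequality, for $R\in\mathcal R$ and $q\ge1$,
\begin{equation}\label{eq:basic}
h(z')\ge h(z)+\frac1n\sum_i\ip{R_i(z)}{z_i'-z_i},\qquad
\frac1n\sum_i\|R_i\|^q\le\frac1m\sum_j\|U_j\|^q.
\end{equation}

Let $\xi_1,\dots,\xi_n$ be uniform random signs, independent of each other and of everything else, and let $\E_\xi$ average over them alone. Inside $h$ and $R$, expressions such as $\eps+\xi v$ denote arrays $(\eps_i+\xi_iv)_{i\in[n]}$. We measure curvature by the \emph{gain}
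\[
g(v):=\E_\xi h(\eps+\xi v)-h(\eps),\qquad v\in\R^d.
\]
This function is convex and nonnegative, and $g(0)=0$. It does not involve the covariates, and it is unchanged by a common translation of the $\eps_i$.

For $I\subseteq[n]$, write $\xi_I:=(\xi_i\one\{i\in I\})_i$. Jensen's inequality gives $g(v')\ge\E_\xi h(\eps+\xi_Iv')-h(\eps)$ and $\E_\xi h(\eps+\xi_Iv)\ge h(\eps)$. With \eqref{eq:basic}, this yields
\begin{equation}\label{eq:M}
g(v')\ge\ip{M_I(v)}{v'-v},\qquad M_I(v):=\E_\xi\,\frac1n\sum_{i\in I}\xi_iR_i(\eps+\xi_Iv).
\end{equation}

\subsection{From the gain to the estimation error}
Our finite-sample results use one condition on the covariates.

\begin{assumption}\label{as:design}
There are $\ell>2$ and $L\ge1$ such that $\E|\ip aS|^\ell\le L^\ell$ for every unit vector $a\in\R^p$.
\end{assumption}

All our probability bounds contain the term
\[
\delta_n:=4\,\Prob\Bigl(\sup_{\|a\|=1}\frac1n\sum_{i=1}^n|\ip a{S_i}|^\ell>(2L)^\ell\Bigr)+\exp(-n^{1-2/\ell}/2),
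\]
which does not depend on the noise. For any fixed covariate distribution satisfying Assumption~\ref{as:design}, $\delta_n\to0$ by the uniform law of large numbers. If $\|S\|$ is sub-Weibull, we may take $L^\ell=\E\|S\|^\ell$, and Chebyshev's inequality gives $\delta_n=O(1/n)$. For Gaussian covariates, $L$ depends only on $\ell$, and Chevet's inequality with Gaussian concentration bounds the probability above by $\exp(-n^{2/\ell}/8)$ when $p\le n^{2/\ell}/4$. In that case $p$ may grow like any power of $n$ below one.

\begin{proposition}\label{prop:red}
Under Assumption~\ref{as:design} there is $C_0$, depending only on $d,\ell,L$, with the following property. For every $\tau>0$ and $x\ge1$, outside an event of probability at most $e^{-x}+\delta_n$,
\[
\inf_{\|v\|=\tau}g(v)\ge C_0\tau\sqrt{\frac{p+x}n}\qquad\Longrightarrow\qquad\|\hat b-b^*\|_\Sigma\le C_0\tau.
\]
\end{proposition}

The proof is in Appendix~\ref{apx:red}. It remains to show that $g(v)\gtrsim\|v\|^2$ when $\|v\|$ is as small as $n^{-1/2}$. For $d>2$, this is far below the typical spacing $n^{-1/d}$ of the reference points.

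\section{Theoretical guarantees}\label{sec:theory}
We begin with noise that has no regularity at all.

\begin{theorem}\label{thm:var}
Suppose that Assumption~\ref{as:design} holds, $m=n\ge2$, and $\E\|\eps\|^2\le\sigma^2$ for some $\sigma>0$. There are $c,C>0$, depending only on $d,\ell,L$, such that if $(p+\log^2n)\log^2n\le cn$, then
\[
\|\hat b-b^*\|_\Sigma^2\le C\sigma^2\,\frac{(p+\log^2n)\log^2n}{n}
\]
with probability at least $1-2/n-\delta_n-n\Prob(\|\eps\|>\sigma\sqrt n)$.
\end{theorem}

The last term is at most $\sigma^{-2}\E[\|\eps\|^2\one\{\|\eps\|>\sigma\sqrt n\}]$, so it tends to zero for any fixed noise distribution. The theorem covers discrete and singular noise, for which there need not be any transport map to $Q$.

The proof uses three lemmas on optimal assignment. Given \emph{sites} $u_1,\dots,u_N\in\R^d$ with $N\ge2$, and $\psi\in\R^N$, define the cells
\[
C_j(\psi):=\{z:\ip z{u_j}-\psi_j\ge\ip z{u_k}-\psi_k\text{ for all }k\in[N]\}.
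\]
An assignment of points to sites is \emph{optimal} if it maximizes the sum of inner products. The first lemma is a standard consequence of Hall's theorem; see \citet{frick} for this type of argument.

\begin{lemma}\label{le:price}
Given $z_1,\dots,z_{N-1}\in\R^d$, there is a \emph{price vector} $\psi\in\R^N$, unique up to an additive constant, such that for every $r\in[N]$ the points can be placed one in each cell $C_j(\psi)$, $j\ne r$. Up to a constant, $-\psi_r$ is the optimal value of assigning the points to the sites other than $u_r$. If $z_{(j)}$ is the point given to $u_j$ by such an optimal assignment, then there is a tree on $[N]$, with root $r$ and parent map $\pa$, such that
\[
z_{(j)}\in C_j(\psi)\cap C_{\pa(j)}(\psi)\qquad\text{for all }j\ne r.
\]
\end{lemma}

Part (i) of the next lemma is due to \citet{xu}. Part (ii) controls exponential moments of the optimally matched pairs as if they were independent.

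\begin{lemma}\label{le:exp}
Fix distinct sites. Let $(Z,\xi)$ and $(Z_i,\xi_i)$, $i\in[N]$, be i.i.d.\ in $\R^d\times\{-1,1\}$, where $Z$ has a bounded, compactly supported density. Let $\psi$ be the price vector of $Z_1,\dots,Z_{N-1}$, and let $i\mapsto j(i)$ be an optimal assignment of $Z_1,\dots,Z_N$ to the sites.
\begin{enumerate}[label=(\roman*),nosep]
\item The vector $(P^Z(C_j(\psi)))_{j\in[N]}$ is uniformly distributed on the simplex.
\item Given functions $\omega_j:\{-1,1\}\to[0,\infty)$, put $\Theta(\psi'):=\sum_j\E[\omega_j(\xi)\one\{Z\in C_j(\psi')\}]$ for $\psi'\in\R^N$. For every $\Theta_0>0$,
\[
\E\Bigl[\one\{\Theta(\psi)\le\Theta_0\}\prod_{i=1}^N\omega_{j(i)}(\xi_i)\Bigr]\le\Theta_0^N.
\]
\end{enumerate}
\end{lemma}

The third lemma is an exponential form of Gaussian integration by parts for prices.

\begin{lemma}\label{le:stein}
Fix $z_1,\dots,z_{N-1}$, let the sites be i.i.d.\ from $Q$, and normalize the price vector by $\min_j\psi_j=0$. If $e$ is a unit vector and $|\theta|\max_i\|z_i\|<1$, then
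\[
\E\exp\Bigl(-\theta\sum_{j=1}^N\psi_j\ip e{u_j}-\frac{\theta^2}2\sum_{j=1}^N\psi_j^2\Bigr)\le\prod_{i=1}^{N-1}\bigl(1+\theta\ip e{z_i}\bigr)^{-1}.
\]
\end{lemma}

\paragraph{Proof Sketch of Theorem~\ref{thm:var}}
Take $\sigma=1$ and $\|v\|=t$, and ignore logarithms. Lemma~\ref{le:exp} reduces a lower bound on $g(2v)$ to one on $\wip{P^{\eps+\xi v}}\nu-\wip{P^\eps}\nu$, where $\nu$ puts Dirichlet weights on the reference points. We tilt these weights by an amount $s$ in the directions $\pm v$, and send the half of the noise distribution shifted by $\pm v$ to the corresponding tilted measure. This gains $st$. By Lemma~\ref{le:stein}, tilting costs only $s^2+s/\sqrt n$. Choosing $s$ to be a small multiple of $t$ leaves a gain of order $t^2$ once $t\gg n^{-1/2}$. The details are in Appendix~\ref{apx:var}.

\medskip
A small regular component in the noise lets us remove the logarithms, the moment condition and the restriction $m=n$.

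\begin{assumption}\label{as:ball}
There are $z_0\in\R^d$, $r>0$ and $\eta\in(0,1]$ such that $P^\eps\ge\eta\,\mathrm{Unif}(B(z_0,r))$ as measures.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:design} and~\ref{as:ball} hold. There are $c,C>0$, depending only on $d,\eta,\ell,L$, such that for all $m\ge n$ and all $x\ge1$ with $p+x\le cn$,
\[
\|\hat b-b^*\|_\Sigma^2\le Cr^2\,\frac{p+x}{n}
\]
with probability at least $1-2e^{-x}-\delta_n$.
\end{theorem}

The order $p/n$ is minimax optimal already for Gaussian noise \citep{mourtada}. The hypotheses of \citet[Theorem~8]{yw} imply ours. Assumption~\ref{as:ball} also holds for any density that is positive and continuous at one point, such as a multivariate Cauchy density. Since the remaining fraction $1-\eta$ of the noise is unrestricted, MCQR keeps the parametric rate under any fixed proportion less than one of outliers independent of $X$. For a scalar response, a property of this kind is known for the Huber loss \citep{dns}.

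\paragraph{Proof Sketch of Theorem~\ref{thm:main}}
We displace only the noise vectors drawn from a smooth component of $P^\eps$. Given the displaced points, the ranks are fixed and the signs are independent, with means close to the inner product of $v$ with the score of that component. So $M_I(v)$ is, up to an error of order $n^{-1/2}$, a correlation between ranks and scores multiplied by $\|v\|$. Monotonicity of the ranks keeps this correlation away from zero. Slow convergence of the empirical measures now causes only a small \emph{relative} error. The details are in Appendix~\ref{apx:main}.

\medskip
We next identify the limiting constant. Say that $\eps$ has \emph{finite Fisher information} if it has a density $f$ whose square root has a weak gradient in $L^2(\R^d)$. Its score is then $\rho:=-2\nabla\sqrt f/\sqrt f$. Let $T$ be the gradient of a convex function that pushes $P^\eps$ to $Q$, which exists without moment conditions \citep{mccann}. The following theorem does not need Assumption~\ref{as:design} or~\ref{as:ball}.

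\begin{theorem}\label{thm:clt}
Fix the distribution of $(X,\eps)$ in \eqref{eq:model}, and suppose that $\eps$ has finite Fisher information. Then $A:=\E[T(\eps)\rho(\eps)^\top]$ is symmetric and positive definite, and as $n\to\infty$ with $m\ge n$,
\[
\sqrt n\,\mathrm{vec}(\hat b-b^*)\xrightarrow{\ \mathrm d\ }\mathcal N(0,\Sigma^{-1}\otimes A^{-2}).
\]
If $\eps$ also has a finite covariance $\Omega$, then $A^{-1}\preceq\Omega^{1/2}$. Consequently the ordered eigenvalues satisfy $\lambda_k(A^{-2})\le\lambda_k(\Omega)$ for all $k\in[d]$. Moreover, $\Tr A^{-2}=\Tr\Omega$ if and only if $\eps$ is Gaussian.
\end{theorem}

Least squares with an intercept has limiting covariance $\Sigma^{-1}\otimes\Omega$. Thus MCQR is at least as efficient whether efficiency is measured by the trace, the determinant or the largest eigenvalue, with no condition on the shape of the noise. The stronger inequality $A^{-2}\preceq\Omega$ can fail in every dimension $d\ge2$; see Lemma~\ref{le:example}.

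The ideal statement would be the bound of Theorem~\ref{thm:main} for every noise distribution and every $m\ge n$, with $r$ replaced by a quantile of $\|\eps\|$. We have not proved or disproved it. Without Assumption~\ref{as:ball}, our finite-sample bound needs a finite variance and $m=n$, and it loses logarithmic factors. We have also not determined how the finite-sample constants depend on $d$; those in Theorem~\ref{thm:main} come from a compactness argument.

\appendix
\section*{Appendices}
Appendix~\ref{apx:proofs} proves the results stated above. Appendix~\ref{apx:aux} contains a compactness lemma used for Theorem~\ref{thm:main}, and the example mentioned after Theorem~\ref{thm:clt}.

\section{Proof of main results}\label{apx:proofs}
\subsection{Preliminaries}
Besides Kantorovich duality, we use the following standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:tal} If $G:\R^n\to\R$ is convex and $1$-Lipschitz, then $G(\xi)$ differs from its median by more than $y$ with probability at most $4e^{-y^2/16}$ \citep{tal}.
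\item\label{P:bern} (Bernstein's inequality.) Let $W$ be a sum of independent terms, or the sum of a function over a Poisson process. Suppose that the terms are bounded by $a$ in absolute value and that their expected sum of squares is at most $w$. Then $|W-\E W|\le C(\sqrt{wx}+ax)$ with probability at least $1-2e^{-x}$. For nonnegative terms this gives $W\le2\E W+Cax$.
\item\label{P:mc} An optimal plan has cyclically monotone support, and this property passes to weak limits. If $P$ is absolutely continuous and $P'$ is any probability measure on $\R^d$, exactly one coupling of $P$ and $P'$ has this property. It is the law of $(Z,\nabla\phi(Z))$ for $Z\sim P$ and a convex function $\phi$ \citep{mccann}.
\item\label{P:tree} (Matrix-tree theorem.) Given weights $c_{jk}\ge0$ on $[N]^2$ and a root $r$, let $\Lambda$ be the matrix indexed by $[N]\setminus\{r\}$ with diagonal entries $\sum_{k\in[N]\setminus\{j\}}c_{jk}$ and off-diagonal entries $-c_{jk}$. Then $\det\Lambda=\sum_{\pa}\prod_{j\ne r}c_{j,\pa(j)}$, where the sum is over trees rooted at $r$.
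\item\label{P:hp} Suppose that random convex functions on a Euclidean space satisfy $F_n(y)=\ip{G_n}y+\frac12\ip{Ay}y+o_\Prob(1)$ for each $y$, with $A\succ0$ and $G_n=O_\Prob(1)$. Then their minimizers equal $-A^{-1}G_n+o_\Prob(1)$ \citep{hp}.
\end{enumerate}

\subsection{Proof for Proposition~\ref{prop:red}}\label{apx:red}
Put $q:=2\ell/(\ell-2)$. The function $(\sum_j\|U_j\|^q)^{1/q}$ is $1$-Lipschitz. By Gaussian concentration, $m^{-1}\sum_j\|U_j\|^q\le2^q\E\|U_1\|^q$ outside an event of probability $\exp(-n^{1-2/\ell}/2)$. Condition on noise vectors and reference points satisfying this inequality and the hypothesis on $g$. Only the covariates remain random.

Let $\mathcal D$ be the event that the supremum in the definition of $\delta_n$ is at most $(2L)^\ell$. We may assume $\Prob(\mathcal D)\ge3/4$, since otherwise $\delta_n>1$. For $\Delta\in\R^{d\times p}$ define the convex functions
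\[
F(\Delta):=h(\eps+\Delta S)-h(\eps),\qquad\bar F(\Delta):=\E F(\Delta).
\]
Note that $F((b^*-b)\Sigma^{1/2})=\mathcal L_{n,m}(b)-\mathcal L_{n,m}(b^*)$.

\emph{Step 1: concentration at one point.} Let $(S_i')$ be an independent copy of $(S_i)$, with corresponding $F'$ and $\mathcal D'$. Put $W:=(n^{-1}\sum_i\|\Delta(S_i-S_i')\|^\ell)^{1/\ell}$. Minkowski's inequality, applied to the rows of $\Delta$, gives $\E W^2\le4L^2\|\Delta\|_\F^2$, and $W\le4L\|\Delta\|_\F$ on $\mathcal D\cap\mathcal D'$.

Let $S_i^\xi:=\frac12(S_i+S_i')+\frac12\xi_i(S_i-S_i')$. The triples $(S^\xi,S^{-\xi},W)$ and $(S,S',W)$ have the same law. By \eqref{eq:basic} and H\"older's inequality, $\xi\mapsto h(\eps+\Delta S^\xi)$ is convex and $CW/\sqrt n$-Lipschitz. Applying \ref{P:tal} at $\xi$ and at $-\xi$ gives
\[
\Prob\bigl(\mathcal D\cap\mathcal D',\ |F(\Delta)-F'(\Delta)|>y\bigr)\le8e^{-cny^2/\|\Delta\|_\F^2},\qquad\mathrm{Var}\,F(\Delta)\le C\|\Delta\|_\F^2/n.
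\]
By Chebyshev's inequality, the event $\mathcal D'\cap\{|F'(\Delta)-\bar F(\Delta)|\le C\|\Delta\|_\F/\sqrt n\}$ has probability at least $1/2$. It is independent of $(S_i)$, so for all $y>0$,
\begin{equation}\label{eq:point}
\Prob\bigl(\mathcal D,\ |F(\Delta)-\bar F(\Delta)|\ge y\bigr)\le Ce^{-cny^2/\|\Delta\|_\F^2}.
\end{equation}

\emph{Step 2: comparison of $\bar F$ with $g$.} Let $a$ be a leading unit right singular vector of $\Delta$. Construct signs $\xi_i$ such that the pairs $(S_i,\xi_i)$ are i.i.d.\ and
\[
\E[\xi_i\mid S_i]=\tfrac12\bigl(\sgn\ip a{S_i}-\E\sgn\ip aS\bigr).
\]
These signs are uniform. Since $\E S=0$, we have $\E[\Delta S_i\mid\xi_i]=\xi_iv$ with $v:=\E[\xi_1\Delta S_1]$. Jensen's inequality gives $\bar F(\Delta)\ge g(v)$. H\"older's inequality and $\E\ip aS^2=1$ give $\E|\ip aS|\ge L^{-\ell/(\ell-2)}$. Hence
\[
\|v\|\ge\tfrac12\|\Delta\|_{\rm op}\E|\ip aS|\ge\kappa\|\Delta\|_\F,\qquad\kappa:=\frac{L^{-\ell/(\ell-2)}}{2\sqrt d}.
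\]
Put $\alpha:=\frac12C_0\tau\sqrt{(p+x)/n}$ and $t:=\tau/\kappa$. By convexity, $g(v)\ge2\alpha$ whenever $\|v\|\ge\tau$. Therefore $\mathcal K:=\{\bar F\le\alpha\}$ is contained in $\{\|\Delta\|_\F\le t\}$. It is a convex body with the origin in its interior. Its gauge $|\Delta|_{\mathcal K}:=\inf\{y>0:\Delta\in y\mathcal K\}$ is at least $\|\Delta\|_\F/t$, and $\bar F(\Delta)\ge\alpha|\Delta|_{\mathcal K}$ outside $\mathcal K$.

\emph{Step 3: a volume argument.} Put $k:=dp$ and
\[
\mathcal N_1:=\{\Delta\in\mathcal K:F(\Delta)>2\alpha\},\qquad
\mathcal N_2:=\{\Delta:2t\le\|\Delta\|_\F\le3t,\ F(\Delta)\le\alpha\}.
\]
On $\mathcal N_1$ we have $F-\bar F\ge\alpha$. On $\mathcal N_2$ we have $|\Delta|_{\mathcal K}\ge2$, and so $\bar F-F\ge\alpha|\Delta|_{\mathcal K}/2$. Let $\beta:=cn\alpha^2/t^2=c\kappa^2C_0^2(p+x)/4$, which exceeds $2k$ for large $C_0$. By \eqref{eq:point} and Fubini's theorem,
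\[
\E\bigl[\one_{\mathcal D}(\vol\mathcal N_1+\vol\mathcal N_2)\bigr]
\le C\vol\mathcal K\Bigl(e^{-\beta}+\int_1^\infty ky^{k-1}e^{-\beta y}\,dy\Bigr)\le Ce^{-\beta/2}\vol\mathcal K.
\]
For large $C_0$, Markov's inequality shows that $\vol\mathcal N_1+\vol\mathcal N_2<2^{-k-1}\vol\mathcal K$ outside an event of probability $e^{-x}+\Prob(\mathcal D^c)$.

Suppose that this volume bound holds and that $F(\Delta_1)\le0$ for some $\Delta_1$ with $\|\Delta_1\|_\F=5t$. By convexity, $\mathcal N_2$ contains $\frac12\Delta_1+\frac12(\mathcal K\setminus\mathcal N_1)$. This set has volume at least $2^{-k-1}\vol\mathcal K$, a contradiction. Thus $F>0=F(0)$ on the sphere of radius $5t$, so $F$ attains its minimum and does so only inside that sphere. \qed

\subsection{Proof for Lemma~\ref{le:price}}
Transport a unit mass from each $z_i$ so that each site receives mass $(N-1)/N$, and let $\psi$ be an optimal dual vector. An optimal plan sends mass from $z_i$ to $u_j$ only if $z_i\in C_j(\psi)$. So any $k\ge1$ of the points meet at least $kN/(N-1)>k$ cells. By Hall's theorem, the required placement exists for each $r$.

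Now let $\psi$ be any vector with the placement property, and put $\phi(z):=\max_j\{\ip z{u_j}-\psi_j\}$. An assignment omitting $u_r$ has value at most $\sum_i\phi(z_i)+\sum_j\psi_j-\psi_r$, with equality exactly when every point lies in the cell of its site. This proves the formula for $\psi_r$, the uniqueness, and $z_{(j)}\in C_j(\psi)$.

Finally, for $j\ne r$ draw an arrow from $j$ to $k$ whenever $z_{(j)}\in C_k(\psi)$. Let $J$ be the set of indices with no directed path to $r$. The points $z_{(j)}$, $j\in J$, meet only cells indexed by $J$. By the first paragraph, $J$ is empty. Shortest paths to $r$ give the tree. \qed

\subsection{Proof for Lemma~\ref{le:exp}}
Let $\mu_j:=\E[\omega_j(\xi)\one\{Z\in\cdot\}]$, which has a bounded, compactly supported density $f_j$. Put $a_j(\psi):=\mu_j(C_j(\psi))$, so that $\Theta=\sum_ja_j$. Fix $r$ and normalize prices by $\psi_r=0$. Let $O_r$ be the set of $z=(z_j)_{j\ne r}$ for which assigning each $z_j$ to $u_j$ is optimal among assignments omitting $u_r$. Write $\psi(z)$ for the price vector and $a:=(a_j)_{j\ne r}$.

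\emph{Claim.} The image of $(\bigotimes_{j\ne r}\mu_j)|_{O_r}$ under $z\mapsto a(\psi(z))$ is at most Lebesgue measure on $\R^{N-1}$.

To prove this, define, with $\mathcal H^{d-1}$ denoting surface measure,
\[
c_{jk}(\psi):=\frac1{\|u_j-u_k\|}\int_{C_j(\psi)\cap C_k(\psi)}f_j\,d\mathcal H^{d-1}.
\]
On the part of $O_r$ where a given tree satisfies the conclusion of Lemma~\ref{le:price},
\begin{equation}\label{eq:tree}
\psi_j-\psi_{\pa(j)}=\ip{z_j}{u_j-u_{\pa(j)}}\qquad(j\ne r).
\end{equation}
Integrate each $z_j$ over the level sets of the linear form on the right. The map from $(\psi_j)_{j\ne r}$ to the differences on the left has determinant one. Hence this part of $O_r$ contributes at most $\prod_{j\ne r}c_{j,\pa(j)}(\psi)$ to the density of $\psi(z)$. By \ref{P:tree}, the total density is at most $\det\Lambda(\psi)$.

The cell $C_j(\psi)$ is cut out by the inequalities $\ip z{u_j-u_k}\ge\psi_j-\psi_k$, $k\ne j$. Thus $a$ is Lipschitz, and differentiating in these thresholds shows that its Jacobian matrix is $-\Lambda(\psi)$ almost everywhere. By the area formula, it suffices to show that $a$ is injective on the set where this holds and $\det\Lambda>0$.

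Suppose that $a(\psi)=a(\psi')$ for two distinct points of this set. After exchanging them if necessary, $\max_j(\psi_j'-\psi_j)>0$. Let $J$ be the set of indices attaining the maximum, so that $r\notin J$. For $j\in J$ and small $y>0$,
\[
C_j(\psi')\subseteq C_j(\psi+y\one_J)\subseteq C_j(\psi),
\]
and therefore $a_j(\psi+y\one_J)=a_j(\psi)$. Differentiating gives $c_{jk}(\psi)=0$ for all $j\in J$ and $k\notin J$. Every tree rooted at $r$ has an edge leaving $J$, so $\det\Lambda(\psi)=0$. This contradiction proves the claim.

For (i), take $\omega_j\equiv1$ and sum over the $(N-1)!$ assignments omitting $u_r$. The vector $a(\psi)$ has density at most $(N-1)!$ and lies in a simplex of volume $1/(N-1)!$. It is therefore uniform.

For (ii), fix one of the $N!$ possible assignments, and let $r:=j(N)$. If this assignment is optimal, then the first $N-1$ points, relabelled by their sites, lie in $O_r$. Also $Z_N\in C_r(\psi)$, by the formula for prices in Lemma~\ref{le:price}. The contribution of this assignment to the expectation is thus at most
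\[
\int_{O_r}a_r(\psi(z))\,\one\{\Theta(\psi(z))\le\Theta_0\}\prod_{j\ne r}\mu_j(dz_j)
\le\int_{[0,\infty)^{N-1}}\Bigl(\Theta_0-\sum_{j\ne r}y_j\Bigr)_+dy=\frac{\Theta_0^N}{N!}.
\]
Summing over assignments proves (ii). \qed

\subsection{Proof for Lemma~\ref{le:stein}}
Define $\Phi:(\R^d)^N\to(\R^d)^N$ by $\Phi(u)_j:=u_j':=u_j+\theta\psi_je$, and put $z_i':=z_i/(1+\theta\ip e{z_i})$. Then
\[
\ip{z_i'}{u_j'}-\psi_j=\frac{\ip{z_i}{u_j}-\psi_j}{1+\theta\ip e{z_i}}.
\]
For each $i$, the same indices $j$ therefore maximize $\ip{z_i'}{u_j'}-\psi_j$ and $\ip{z_i}{u_j}-\psi_j$. By the uniqueness in Lemma~\ref{le:price}, $\psi$ is also the normalized price vector of the points $z_i'$ at the sites $u_j'$. So $u'$ determines $\psi$, and hence $u$. That is, $\Phi$ is injective.

Partition $(\R^d)^N$ into finitely many Borel sets, on each of which a root $r$ with $\psi_r=0$, an assignment and a tree from Lemma~\ref{le:price} are fixed. By \eqref{eq:tree}, with $z_{(j)}$ in place of $z_j$, the map $\Phi$ agrees on each set with a linear map. If parents are listed before their children, this linear map is block triangular. Its diagonal blocks are $I_d$ at the root and $I_d+\theta ez_{(j)}^\top$ elsewhere. Its determinant is therefore $\prod_i(1+\theta\ip e{z_i})$ on every set. With $\varphi$ the standard Gaussian density on $(\R^d)^N$, injectivity gives
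\[
\prod_i\bigl(1+\theta\ip e{z_i}\bigr)\int\varphi(\Phi(u))\,du\le1.
\]
The ratio $\varphi(\Phi(u))/\varphi(u)$ is the exponential in the statement. \qed

\subsection{Proof for Theorem~\ref{thm:var}}\label{apx:var}
By scaling, assume $\sigma=1$. By taking $c$ small, assume that $n$ is large. Put $\lambda:=\log n$. Call an event \emph{likely} if, for any prescribed $K$, its probability is at least $1-n^{-K}$ for large $n$ once the constants involved are chosen suitably, in terms of $K$ and $d$ only. We shall need only $K\le d+4$. Fix $D:=C\sqrt\lambda$ with $C$ large, so that $2n$ standard Gaussian vectors are likely to lie in $B(0,D)$.

\emph{Step 1: regularizing the noise.} Replace $\eps_i$ by $\eps_i\one\{\|\eps_i\|\le\sqrt n\}$, subtract the mean, and add an independent vector uniform on $B(0,n^{-2})$. Outside an event of probability $n\Prob(\|\eps\|>\sqrt n)$, this changes $g$ by at most $2n^{-2}\max_j\|U_j\|$. We work with the modified noise, whose law we call $P$, until the last paragraph.

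Fix a unit vector $e$ and a number $t$ with $C_1\lambda^2/\sqrt n\le t\le1$, where $C_1$ is a large constant. Put $v:=te$, and let $\bar P$ be the law of $\eps_1+\xi_1v$. Both $P$ and $\bar P$ have bounded densities, mean zero and second moment at most $3$. They are supported in $B(0,2\sqrt n)$ and $B(0,3\sqrt n)$ respectively.

\emph{Step 2: potentials.} Let $\mu\in\{P,\bar P\}$. For a finite measure $\nu=\sum_j\gamma_j\delta_{u_j}$ with finitely many atoms, put $V_\mu(\nu):=|\nu|\wip\mu{\nu/|\nu|}$. Choose an optimal dual vector $(\psi_j)$, shifted so that $\phi(z):=\max_j\{\ip z{u_j}-\psi_j\}$ satisfies $\int\phi\,d\mu=0$. Extend it to the convex function
\[
\psi(u):=\max_{z\in\operatorname{supp}\mu}\{\ip zu-\phi(z)\},\qquad u\in\R^d.
\]
We call $\psi$ a \emph{normalized potential} of $(\mu,\nu)$. Since $\mu$ is centered, $\psi\ge0$. Duality gives
\begin{equation}\label{eq:dual}
V_\mu(\nu')\le\int\psi\,d\nu'\quad\text{for all }\nu',\qquad\text{with equality for }\nu'=\nu.
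\end{equation}
If the atoms lie in $B(0,D)$, then $\phi$ is $D$-Lipschitz, so $|\phi(z)|\le D(\|z\|+2)$. For $\|u\|\le D$ we then have $\psi(u)\le2D(\|z\|+1)$ at any maximizing $z$. Bounding $\|z\|$, or integrating against an optimal plan, gives
\begin{equation}\label{eq:psibd}
\psi\le8D\sqrt n\ \text{ on }B(0,D),\qquad\int\psi^2\,d\nu\le32D^2|\nu|.
\end{equation}

\emph{Step 3: a linear functional of the potential.} Let $n/2\le N\le2n$. Let $\nu$ have $N$ i.i.d.\ sites from $Q$, with independent standard exponential weights. We claim that the normalized potential of $(P,\nu)$ is likely to satisfy
\begin{equation}\label{eq:lin}
\Bigl|\sum_{j=1}^N\ip e{u_j}\psi(u_j)\Bigr|\le C\lambda^2\sqrt n.
\end{equation}
By \eqref{eq:dual}, $(\psi(u_j))_j$ is a supergradient of $V_P$, viewed as a concave function of the weights. It is therefore almost surely unique, and it is unaffected by rescaling the weights. Let $\psi^\circ$ be the price vector of i.i.d.\ points $Z_1,\dots,Z_{N-1}\sim P$, with $\min_j\psi_j^\circ=0$, and let $\phi^\circ(z):=\max_j\{\ip z{u_j}-\psi_j^\circ\}$. The vector $\psi^\circ$ is dual optimal for the weights $P(C_j(\psi^\circ))$. Normalized exponential weights are uniform on the simplex. So by Lemma~\ref{le:exp}(i), given the sites, $(\psi(u_j))_j$ has the law of $(\psi_j^\circ+\int\phi^\circ dP)_j$.

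By \ref{P:bern} and Gaussian tail bounds, it is likely that
\[
\sum_i\|Z_i\|^2\le Cn\lambda,\qquad
\Bigl|\sum_i\ip e{Z_i}\Bigr|+\Bigl|\sum_j\ip e{u_j}\Bigr|\le C\lambda\sqrt n,\qquad\max_j\|u_j\|\le D.
\]
Choose $r$ with $\psi_r^\circ=0$. Lemma~\ref{le:price} gives $\psi_j^\circ\le\ip{Z_{(j)}}{u_j-u_r}$ for $j\ne r$, so $\sum_j(\psi_j^\circ)^2\le Cn\lambda^2$ on this event. Apply Lemma~\ref{le:stein} and Markov's inequality conditionally on the $Z_i$, with $\theta=\pm1/(4\sqrt n)$. Since $-\log(1+y)\le-y+y^2$ for $|y|\le1/2$, it is likely that for both signs
\[
-\theta\sum_j\psi_j^\circ\ip e{u_j}\le C\lambda+\frac{\theta^2}2\sum_j(\psi_j^\circ)^2-\theta\sum_i\ip e{Z_i}+\theta^2\sum_i\|Z_i\|^2\le C\lambda^2.
\]
Finally $|\int\phi^\circ dP|\le2D$, because $\phi^\circ$ is $D$-Lipschitz and vanishes at the origin. This proves \eqref{eq:lin}.

\emph{Step 4: the gain for random weights.} Let $\nu=\sum_{j\le n}w_j\delta_{U_j}$, where $w$ is uniform on the simplex and independent of the $U_j$. We claim that it is likely that
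\begin{equation}\label{eq:gain}
V_{\bar P}(\nu)-V_P(\nu)\ge c_2t^2/\lambda.
\end{equation}
Let $(\gamma_j,u_j)_j$ be a Poisson process on $\R\times\R^d$ with intensity $ne^{-\gamma}d\gamma\,Q(du)$. Put $s:=c_1t/\lambda$ for a small constant $c_1$. For $a\in\{-s,0,s\}$ define
\[
\gamma^a:=\gamma+a\ip eu-a^2/2,\qquad\nu^a:=\sum_j(\gamma_j^a)_+\,\delta_{u_j}.
\]
The map $(\gamma,u)\mapsto(\gamma^a,u-ae)$ preserves Lebesgue measure and the quantity $\gamma+\|u\|^2/2$. It therefore preserves the intensity, an invariance familiar from \citet{br}. Thus $\nu^a$ has a $\mathrm{Poisson}(n)$ number of atoms, with i.i.d.\ standard exponential weights at independent $\mathcal N(ae,I_d)$ sites.

Put $\kappa(u):=s(1+\|u\|)$, so that $|\gamma^a-\gamma|\le\kappa(u)$, and $\kappa\le1$ on $B(0,D)$. Let $\psi^a$, for $a=\pm s$, be a normalized potential of $(P,\nu^a)$. Let $\psi$ be one of $(\bar P,\nu^0)$, with associated function $\phi$. The following events are likely.
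\begin{enumerate}[label=(E\arabic*)]
\item All points with $\gamma_j\ge-\kappa(u_j)$ have $\|u_j\|\le D$. The number of atoms and the total mass of each $\nu^a$ lie in $[n/2,2n]$.
\item $\int\ip eu\,d(\nu^s-\nu^{-s})\ge\frac32ns$ and $\bigl||\nu^s|-|\nu^{-s}|\bigr|\le ns/(2D)$.
\item In a fixed grid of cubes of diameter $1/2$, every cube $H$ with $nQ(H)\ge C\lambda$ satisfies $\nu^a(H)\ge nQ(H)/10$ for all three values of $a$.
\item $\bigl|\sum_{j:\gamma_j^a>0}\ip e{u_j-ae}\psi^a(u_j)\bigr|\le C\lambda^2\sqrt n$ for $a=\pm s$.
\end{enumerate}
For (E1), the expected number of offending points is $n\int_{\|u\|>D}e^{\kappa(u)}Q(du)$, and the remaining assertions are Chernoff bounds. For (E2), the two sums have means $2ns$ and $0$. Restricting them to $\|u\|\le D$ changes these means by at most $s$. The restricted terms are bounded by $CsD^2$ and have expected sum of squares at most $Cns^2$, so \ref{P:bern} applies. For (E3), there are at most $n$ such cubes. The number of points in $[2,\infty)\times H$ is Poisson with mean $e^{-2}nQ(H)$, and on (E1) each has weight at least one. For (E4), translating all sites does not change the values of a normalized potential at the sites, because $P$ is centered. So (E4) follows from \eqref{eq:lin}.

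On these events we bound all three potentials by one deterministic function. Let $\tilde\psi$ be any of them and let $\|u\|\le D$. By convexity, $\tilde\psi\ge\tilde\psi(u)$ on a closed half-space whose boundary contains $u$. This half-space contains a ball of radius $1/2$ touching $u$, and hence a grid cube $H\subseteq B(0,\|u\|+1)$. In particular, $Q(H)\ge ce^{-(\|u\|+1)^2/2}$. If $nQ(H)\ge C\lambda$, then (E3) and the second bound in \eqref{eq:psibd} give $\tilde\psi(u)^2\le CD^2/Q(H)$. Otherwise the first bound gives $\tilde\psi(u)^2\le CD^2\lambda/Q(H)$. In both cases,
\[
0\le\tilde\psi(u)\le\Psi(u):=\min\bigl\{C\lambda e^{(\|u\|+1)^2/4},\ 8D\sqrt n\bigr\}.
\]
The points whose weight may pass through zero are controlled by
\[
\mathcal B:=\sum_j\kappa(u_j)\Psi(u_j)\,\one\{|\gamma_j|\le\kappa(u_j),\ \|u_j\|\le D\}.
\]
Its mean is at most $Cn\int\kappa^2\Psi\,dQ\le Cns^2\lambda$, and its terms are at most $Cs\lambda\sqrt n$. By \ref{P:bern}, it is likely that
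\begin{equation}\label{eq:B}
\mathcal B\le Cns^2\lambda+Cs\lambda^2\sqrt n.
\end{equation}

We first bound the cost of tilting. For $a=\pm s$,
\[
\gamma_+\le(\gamma^a)_+-(\gamma^a-\gamma)\one\{\gamma^a>0\}+\kappa(u)\one\{|\gamma|\le\kappa(u)\},
\qquad\gamma^a-\gamma\ge a\ip e{u-ae}.
\]
Multiply by $\psi^a(u)\ge0$ and sum over the process. By \eqref{eq:dual} and (E4),
\begin{equation}\label{eq:cost}
V_P(\nu^0)\le V_P(\nu^a)+Cs\lambda^2\sqrt n+\mathcal B.
\end{equation}

Next we bound the benefit. Put $\beta:=\int\phi(z+v)P(dz)=-\int\phi(z-v)P(dz)$, so that $|\beta|\le Dt$. Integrate $\ip{z\pm v}u\le\phi(z\pm v)+\psi(u)$ against an optimal plan for $(P,\nu^{\pm s})$, to get
\[
V_P(\nu^{\pm s})\pm t\int\ip eu\,d\nu^{\pm s}\le\int\psi\,d\nu^{\pm s}\pm\beta|\nu^{\pm s}|.
\]
Add the two inequalities. Using (E2) and $(\gamma^s)_++(\gamma^{-s})_+\le2\gamma_++\kappa(u)\one\{|\gamma|\le\kappa(u)\}$, we obtain
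\begin{equation}\label{eq:benefit}
V_P(\nu^s)+V_P(\nu^{-s})+nst\le2V_{\bar P}(\nu^0)+\mathcal B.
\end{equation}
For small $c_1$ and large $C_1$, the bounds \eqref{eq:B}--\eqref{eq:benefit} give
\[
2\{V_{\bar P}(\nu^0)-V_P(\nu^0)\}\ge ns\bigl(t-Cs\lambda-C\lambda^2/\sqrt n\bigr)\ge nst/2.
\]
Divide by $|\nu^0|\le2n$. The event that $\nu^0$ has exactly $n$ atoms has probability at least $1/(3\sqrt n)$, and conditionally on it $\nu^0/|\nu^0|$ has the law of $\nu$. This proves \eqref{eq:gain} with $c_2=c_1/8$.

\emph{Step 5: returning to the sample.} Let $Z_i:=\eps_i+\xi_iv$, and now let $\psi$ be the price vector of $Z_1,\dots,Z_{n-1}$ at the sites $U_1,\dots,U_n$. Put $\nu:=\sum_j\bar P(C_j(\psi))\delta_{U_j}$. For a fresh point $Z'=\eps'+\xi'v$, let $U'$ be the site whose cell contains $Z'$. Define $J:=\E'[\xi'\ip e{U'}]$, where $\E'$ averages over $(\eps',\xi')$ only. The pair $(Z',U')$ is an optimal coupling of $\bar P$ and $\nu$, while $(\eps',U')$ is some coupling of $P$ and $\nu$. Hence $tJ\ge V_{\bar P}(\nu)-V_P(\nu)$. By Lemma~\ref{le:exp}(i) and \eqref{eq:gain}, it is likely that $J\ge J_0:=c_2t/\lambda$.

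Condition on sites in $B(0,D)$, and apply Lemma~\ref{le:exp}(ii) with $\omega_j(\xi):=\exp(-\theta\xi\ip e{U_j})$ and $\theta:=J_0/(4D^2)$. Since $\theta D\le1$, we have $\Theta(\psi)\le1-\theta J+\theta^2D^2$. Taking $\Theta_0:=\exp(-\theta J_0+\theta^2D^2)$ and using Markov's inequality gives
\[
\Prob\Bigl(J\ge J_0,\ \frac1n\sum_i\xi_i\ip e{R_i(\eps+\xi v)}\le\frac{J_0}2\Bigm|U_1,\dots,U_n\Bigr)\le\exp\Bigl(-\frac{nJ_0^2}{16D^2}\Bigr)\le e^{-cC_1^2\lambda}.
\]
For large $C_1$, the average in this display therefore exceeds $J_0/2$ with probability at least $1-n^{-d-3}$. By Markov's inequality, outside an event of probability $n^{-d-2}$, it does so with probability at least $1-1/n$ over the signs alone. The average is bounded by $D$ in absolute value when the sites lie in $B(0,D)$. In that case $\ip{M_{[n]}(te)}e\ge J_0/4$, and \eqref{eq:M} gives $g(2te)\ge tJ_0/4$.

Take a union bound over a $1/n$-net of the unit sphere with at most $(3n)^d$ points. The function $g$ is $D$-Lipschitz when the sites lie in $B(0,D)$. The net error $2tD/n$ and the error $2D/n^2$ from Step~1 are both negligible compared with $tJ_0$. So, for the original noise,
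\[
\inf_{\|v\|=2t}g(v)\ge\frac{c_2t^2}{8\lambda}
\]
with probability at least $1-1/n-n\Prob(\|\eps\|>\sqrt n)$. Choose $t:=C\lambda\sqrt{(p+\lambda^2)/n}$ with $C$ large; this is at most one by hypothesis. Proposition~\ref{prop:red}, with $\tau=2t$ and $x=\lambda$, completes the proof. \qed

\subsection{Proof for Theorem~\ref{thm:main}}\label{apx:main}
By translation and scaling, assume $z_0=0$ and $r=1$. Let $P_0$ have density $f_0(z)\propto(1-\|z\|^2)_+^4$. Then $\sqrt{f_0}$ is continuously differentiable, and the score $\rho_0(z)=8z/(1-\|z\|^2)$ belongs to $L^2(P_0)$. For $k\ge1$ define
\begin{equation}\label{eq:rhok}
\rho_k(z):=z\min\Bigl\{\frac8{1-\|z\|^2},\ k(1-\|z\|^2)\Bigr\}\quad\text{for }\|z\|<1,
\end{equation}
and $\rho_k:=0$ elsewhere. These functions are continuous, satisfy $\|\rho_k\|\le k$, and converge to $\rho_0$ in $L^2(P_0)$.

By Assumption~\ref{as:ball}, $P^\eps=2\eta_0P_0+(1-2\eta_0)P_1$ for a probability measure $P_1$ and a constant $\eta_0>0$ depending only on $d,\eta$. Generate the noise from this mixture. Let $I$ index the draws from $P_0$, and put $N:=|I|$. Let $c_0,C_1$ be the constants of Lemma~\ref{le:compact}.

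\emph{Step 1: choice of constants.} Fix a unit vector $e$, let $v=te$, and put $Z_i:=\eps_i+\xi_iv$ for $i\in I$. Given $I$, these points have density $f_v:=\frac12\{f_0(\cdot-v)+f_0(\cdot+v)\}$, and
\[
\theta_v(z):=\E[\xi_i\mid Z_i=z]=\frac{f_0(z-v)-f_0(z+v)}{2f_v(z)}.
\]
For $0<t\le1$, the function
\[
\frac{\theta_v\sqrt{f_v}}t=\frac{\sqrt{f_0(\cdot-v)}-\sqrt{f_0(\cdot+v)}}t\cdot\frac{\sqrt{f_0(\cdot-v)}+\sqrt{f_0(\cdot+v)}}{2\sqrt{f_v}},
\]
taken to be zero where $f_v=0$, is uniformly bounded and supported in $B(0,2)$. As $t\to0$, it converges almost everywhere, and hence in $L^2$, to $\ip e{\rho_0}\sqrt{f_0}$. Let $\zeta>0$ be a small constant, to be fixed in terms of $d,\eta$ below. We can choose first $k$ and then $t_0\le1/k$ so that, for $t\le t_0$,
\[
r_i:=\theta_v(Z_i)-t\ip e{\rho_k(Z_i)}\qquad\text{satisfies}\qquad|r_i|\le2,\quad\E r_i^2\le\zeta^2t^2.
\]
By rotational symmetry these choices do not depend on $e$. Take $\zeta_k$ from Lemma~\ref{le:compact}, and decrease $t_0$ so that $t_0\le\zeta_k/2$.

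With probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:good}
N\ge\eta_0n,\quad\frac1m\sum_j\|U_j\|^2\le2d,\quad d_{\rm BL}(P_m^U,Q)\le\zeta_k,\quad d_{\rm BL}\Bigl(\frac1N\sum_{i\in I}\delta_{\eps_i},P_0\Bigr)\le\frac{\zeta_k}2.
\end{equation}
The first two statements are Chernoff bounds. The last two follow from the bounded differences inequality, since the expected distances tend to zero.

\emph{Step 2: one direction.} Condition on $I$, on the noise vectors outside $I$, and on the reference points, subject to the first three statements in \eqref{eq:good}. Write $R=R(\eps+\xi_Iv)$ and $\pi=\pi(\eps+\xi_Iv)$. By \eqref{eq:basic}, $N^{-1}\sum_{i\in I}\|R_i\|^2\le2d/\eta_0$. Decompose
\[
\frac1N\sum_{i\in I}\xi_iR_i
=t\underbrace{\frac1N\sum_{i\in I}\ip e{\rho_k(Z_i)}R_i}_{W_0}
+\underbrace{\frac1N\sum_{i\in I}(\xi_i-\theta_v(Z_i))R_i}_{W_1}
+\underbrace{\frac1N\sum_{i\in I}r_iR_i}_{W_2}.
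\]
If the last statement in \eqref{eq:good} holds, then for every choice of signs Lemma~\ref{le:compact} applies to $\Gamma=\frac nN\sum_{i\in I}\sum_j\pi_{ij}\delta_{(Z_i,U_j)}$. It gives $\ip{W_0}e\ge c_0$ and $\|W_0\|\le C_1$.

Given $(Z_i)_{i\in I}$, the ranks are fixed and the summands of $W_1$ are independent and centered. A second moment bound and the bounded differences inequality give $\E\exp(cn\|W_1\|^2)\le2$. Next, $\|W_2\|^2\le(2d/\eta_0)N^{-1}\sum_{i\in I}r_i^2$. Since $e^y\le1+2y$ on $[0,1]$, we also have $\E\exp(\sum_{i\in I}r_i^2/4)\le\exp(N\zeta^2t^2/2)$. By Jensen's inequality, both exponential bounds remain true when the exponents are averaged over the signs. Markov's inequality now shows that, with probability at least $1-3e^{-y}$,
\[
\E_\xi\|W_1\|+\E_\xi\|W_2\|\le C_2\bigl(\zeta t+\sqrt{y/n}\bigr),
\]
where $C_2$ depends only on $d,\eta$. Fix $\zeta:=c_0/(4C_2)$. If $\zeta^{-1}\sqrt{y/n}\le t\le t_0$, then on this event and \eqref{eq:good},
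\begin{equation}\label{eq:Mbd}
\frac nN\ip{M_I(te)}e\ge\frac{c_0t}2,\qquad\frac nN\|M_I(te)\|\le(C_1+c_0)t.
\end{equation}

\emph{Step 3: all directions.} Take a net of the unit sphere with mesh $c_0/\{8(C_1+c_0)\}$. Its size depends only on $d,\eta$. Put $y:=x+C$ and $t:=C'\sqrt{(p+x)/n}$, with $C$ and then $C'$ large. If $p+x\le cn$ with $c$ small, then $t$ is in the range above. With probability at least $1-e^{-x}$, \eqref{eq:good} holds and \eqref{eq:Mbd} holds at every point of the net. For a unit vector $e'$ and its nearest net point $e$, \eqref{eq:M} then gives
\[
g(2te')\ge t\ip{M_I(te)}e-2t\|M_I(te)\|\|e'-e\|\ge\eta_0c_0t^2/4.
\]
For large $C'$, this is the hypothesis of Proposition~\ref{prop:red} with $\tau=2t$. \qed

\subsection{Proof for Theorem~\ref{thm:clt}}
\emph{Step 1: linearity of the ranks.} Choose smooth, compactly supported maps $T_k$ converging to $T$ in $L^2(P^\eps)$. By \ref{P:mc}, the plans $\Gamma_n:=\sum_{i,j}\pi_{ij}(\eps)\delta_{(\eps_i,U_j)}$ converge weakly, almost surely, to the law of $(\eps,T(\eps))$. The second moments of their second marginals also converge. Hence
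\[
\frac1n\sum_i\|R_i(\eps)-T_k(\eps_i)\|^2\le\int\|u-T_k(z)\|^2\,d\Gamma_n\longrightarrow\E\|T(\eps)-T_k(\eps)\|^2.
\]
Define $D_{n,k}(z):=n^{-1/2}\sum_i\{R_i(z)-T_k(z_i)\}S_i^\top$. Given the noise and reference points, the mean of $\|D_{n,k}(\eps)\|_\F^2$ is $p$ times the left-hand side above. So $D_{n,k_n}(\eps)=o_\Prob(1)$ whenever $k_n\to\infty$ slowly enough.

Fix $\Delta\in\R^{d\times p}$ and put $Z_i:=\eps_i+\Delta S_i/\sqrt n$. Since $\nabla\sqrt f\in L^2$ and $\E\|S\|^2<\infty$, dominated convergence shows that the family $f(z-\Delta s)\,dz\,P^S(ds)$ is differentiable in quadratic mean at $\Delta=0$. The law of $(Z_i,S_i)_{i\le n}$ is therefore contiguous to that of $(\eps_i,S_i)_{i\le n}$ \citep[Theorem~7.2 and Example~6.5]{vdv}. Adjoining the independent reference points preserves contiguity. Thus $D_{n,k_n}(Z)=o_\Prob(1)$ as well.

For fixed $k$, consider $n^{-1/2}\sum_i\{T_k(Z_i)-T_k(\eps_i)\}S_i^\top$. By dominated convergence its variance tends to zero, and its mean tends to $\E[\nabla T_k(\eps)]\Delta=\E[T_k(\eps)\rho(\eps)^\top]\Delta$. This limit tends to $A\Delta$ as $k\to\infty$. Also, replacing $T_{k_n}(\eps_i)$ by $T(\eps_i)$ in $n^{-1/2}\sum_iT_{k_n}(\eps_i)S_i^\top$ has an effect that vanishes in $L^2$. Letting $k_n$ grow slowly enough, we conclude that
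\begin{equation}\label{eq:linear}
\frac1{\sqrt n}\sum_iR_i(Z)S_i^\top=G_n+A\Delta+o_\Prob(1),\qquad G_n:=\frac1{\sqrt n}\sum_iT(\eps_i)S_i^\top.
\end{equation}

The left-hand side is a subgradient at $\Delta$ of the convex function $F_n(\Delta):=n\{h(\eps+\Delta S/\sqrt n)-h(\eps)\}$. An increment of $F_n$ along a segment lies between the left and right Riemann sums of its subgradients. Applying \eqref{eq:linear} on finer and finer fixed partitions gives
\begin{equation}\label{eq:quad}
F_n(\Delta')-F_n(\Delta)=\ip{G_n+\tfrac12A(\Delta+\Delta')}{\Delta'-\Delta}+o_\Prob(1).
\end{equation}
Summing \eqref{eq:quad} around the triangle with vertices $0,\Delta,\Delta'$ shows that $\ip{A\Delta}{\Delta'}=\ip{A\Delta'}\Delta$. So $A$ is symmetric.

\emph{Step 2: positivity of $A$ and the limit law.} Write $T=\nabla\phi$ with $\phi$ closed and convex. Let $\psi$ be its conjugate, and put $U:=T(\eps)\sim Q$, so that $\eps=\nabla\psi(U)$ almost surely. Both $\eps$ and $U$ have densities. By Alexandrov's theorem, $\phi$ and $\psi$ almost surely have second-order expansions at $\eps$ and $U$ respectively. The function $y\mapsto\phi(\eps+yv)+\psi(U+yw)-\ip{\eps+yv}{U+yw}$ is nonnegative and vanishes at zero. Therefore
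\begin{equation}\label{eq:fenchel}
v^\top\nabla^2\phi(\eps)v+w^\top\nabla^2\psi(U)w\ge2\ip vw\qquad\text{for all }v,w\in\R^d.
\end{equation}
Taking $w$ to be a small multiple of $v$ shows that $\nabla^2\phi(\eps)\succ0$ almost surely.

Fix $v\ne0$. On almost every line parallel to $v$, the density $f$ is absolutely continuous with integrable derivative, and it vanishes at infinity and outside the interior of the domain of $\phi$. On that interior, $\partial_v\phi$ is nondecreasing along the line, and $\partial_v\phi\,\partial_vf$ is integrable. Fubini's theorem gives $-\int\partial_v\phi\,\partial_vf=\int f\,d(\partial_v\phi)$ along the line. Discarding the singular part of the measure $d(\partial_v\phi)$ and integrating over lines, we get
\begin{equation}\label{eq:parts}
v^\top Av\ge\E[v^\top\nabla^2\phi(\eps)v]>0.
\end{equation}
Now \ref{P:hp} and \eqref{eq:quad} give $\sqrt n(\hat b-b^*)\Sigma^{1/2}=A^{-1}G_n+o_\Prob(1)$. The entries of $G_n$ converge jointly to independent standard Gaussians, which proves the limit law.

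\emph{Step 3: efficiency.} This step extends the univariate argument of \citet{gw}. Suppose that $\Omega$ is finite, and put $B:=\E[\eps U^\top]$. The coupling $(\eps,U)$ is optimal, and $OU\sim Q$ for every orthogonal $O$. So $\Tr(BO^\top)$ is maximized at $O=I_d$, which forces $B$ to be symmetric and positive semidefinite.

The argument for \eqref{eq:parts}, applied to $\psi$ and the Gaussian density, gives $w^\top Bw\ge\E[w^\top\nabla^2\psi(U)w]$. Taking expectations in \eqref{eq:fenchel} with $v=A^{-1}w$ yields $A^{-1}\preceq B$. Next, $\Omega-B^2$ is the covariance of $\eps-BU$. Thus $B^2\preceq\Omega$, and $B\preceq\Omega^{1/2}$ by operator monotonicity of the square root. The eigenvalue inequalities follow from the Courant--Fischer formula.

Finally, $\Tr A^{-2}\le\Tr B^2\le\Tr\Omega$. Equality throughout forces $\eps-BU$ to be constant, so $\eps$ is Gaussian. Conversely, $A=\Omega^{-1/2}$ for Gaussian noise. \qed

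\section{Auxiliary results}\label{apx:aux}
\begin{lemma}\label{le:compact}
Let $P_0$ and $\rho_k$ be as in Appendix~\ref{apx:main}, and let $\eta_0\in(0,1]$. There are $c_0,C_1>0$, depending only on $d,\eta_0$, and for each $k\ge1$ a number $\zeta_k>0$, with the following property. Let $\Gamma$ be a probability measure on $\R^d\times\R^d$ with cyclically monotone support and marginals $\Gamma_1,\Gamma_2$. Suppose that, for some probability measure $\nu$,
\[
d_{\rm BL}(\Gamma_1,P_0)\le\zeta_k,\qquad\eta_0\Gamma_2\le\nu,\qquad d_{\rm BL}(\nu,Q)\le\zeta_k,\qquad\int\|u\|^2d\nu\le2d.
\]
Then for every unit vector $e$, the vector $W:=\int\ip e{\rho_k(z)}u\,d\Gamma(z,u)$ satisfies $\ip We\ge c_0$ and $\|W\|\le C_1$.
\end{lemma}

\begin{proof}
For small $\zeta_k$ we have $\int\|\rho_k\|^2d\Gamma_1\le1+\int\|\rho_0\|^2dP_0$. The Cauchy--Schwarz inequality then gives the upper bound, with $C_1$ independent of $k$.

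Write $J_k(\Gamma,e):=\ip We$. This functional is continuous under weak convergence with bounded second moments of $u$. Let $\mathcal G$ be the set of all $\Gamma$ with cyclically monotone support, $\Gamma_1=P_0$ and $\eta_0\Gamma_2\le Q$. By \ref{P:mc}, $\mathcal G$ is weakly compact. Each of its members is the law of $(Z,\nabla\phi(Z))$, where $Z\sim P_0$ and $\phi$ is convex and finite on the open unit ball. With $z^*:=z-2\ip eze$,
\[
J_k(\Gamma,e)=\int_{\ip ez>0}\ip e{\rho_k(z)}\{\partial_e\phi(z)-\partial_e\phi(z^*)\}\,P_0(dz).
\]
The integrand is nonnegative, and it increases with $k$ by \eqref{eq:rhok}. So $J_k\ge J_1\ge0$ on $\mathcal G$.

Suppose that $J_1(\Gamma,e)=0$. Then $\phi$ is affine on almost every open chord parallel to $e$, and by continuity on all of them. Write $\phi(z'+ye)=\phi(z')+y\beta(z')$ for $z'\perp e$; the function $\beta$ is locally Lipschitz. A subgradient at one point of such a chord is a subgradient at all of its points. Hence $\nabla\phi$ exists and is constant along almost every chord, which gives $\nabla\beta=0$ almost everywhere. So $\ip eu$ is constant under $\Gamma_2$, contradicting $\eta_0\Gamma_2\le Q$.

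By compactness, $2c_0:=\min\{J_1(\Gamma,e):\Gamma\in\mathcal G,\|e\|=1\}$ is positive. If no $\zeta_k$ worked for some $k$, there would be pairs $(\Gamma,e)$ with $J_k<c_0$ that satisfy the hypotheses with tolerances tending to zero. They are tight, and any limit point has $\Gamma\in\mathcal G$ and $J_k\le c_0$. This contradicts $J_k\ge2c_0$ on $\mathcal G$.
\end{proof}

\begin{lemma}\label{le:example}
For every $d\ge2$ there is a noise distribution with finite Fisher information and finite covariance for which $\Omega-A^{-2}$ is indefinite.
\end{lemma}

\begin{proof}
Choose $B_0\succ0$ and a unit vector $a$ that is not an eigenvector of $B_0$. For $U\sim Q$, put $\eps:=B_0U+a\tanh\ip aU$. The map $U\mapsto\eps$ is the gradient of a convex function. It is bi-Lipschitz and has bounded second derivatives, so $\eps$ has finite Fisher information and finite covariance.

Put $H:=\tanh'\ip aU$ and $q:=a^\top B_0^{-1}a$. Integration by parts gives $A=\E\nabla T(\eps)=\E(B_0+Haa^\top)^{-1}$. By the Sherman--Morrison formula, $A^{-1}=B_0+\alpha aa^\top$, where $\alpha/(1+q\alpha)=\E[H/(1+qH)]$. Strict concavity gives $\alpha<\E H$. Since $\E[U\tanh\ip aU]=(\E H)a$, there is a scalar $\beta$ such that
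\[
\Omega-A^{-2}=(\E H-\alpha)(B_0aa^\top+aa^\top B_0)+\beta aa^\top.
\]
Choose $w\perp a$ with $w^\top B_0a\ne0$. Then $w^\top(\Omega-A^{-2})w=0$ while $w^\top(\Omega-A^{-2})a\ne0$, which is impossible for a semidefinite matrix.
\end{proof}
\end{document}
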